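\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\numberwithin{equation}{section}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\NS}{NS}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathcal{R}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title[Rank jumps and reducible fibers]{Large rank jumps on rational elliptic surfaces with a reducible fiber}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a rational elliptic surface over a number field with at least one reducible fiber. We prove that, after a field extension of bounded degree, the fibers whose Mordell--Weil rank exceeds the generic rank by at least 3 form a non-thin set. For a class of surfaces containing Washington's family, we obtain a jump of 4 over the ground field.
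\end{abstract}

\maketitle
\thispagestyle{empty}
\tableofcontents

\section{Introduction}\label{sec:intro}

Consider a non-constant family of elliptic curves parametrized by the projective line over a number field. By the specialization theorems of N\'eron and Silverman, only finitely many members have smaller Mordell--Weil rank than the generic one. Members of larger rank are harder to find. One would like to know how large a jump occurs infinitely often, and whether it occurs on a set that is not thin.

The main unconditional method goes back to N\'eron \cite{Ner}. One looks for a curve with infinitely many rational points that covers the base and over which the family acquires new sections. One such curve accounts only for a thin set of fibers. To go further the curve has to move in a family, and this becomes more restrictive with each new section.

\subsection{Statement of results and relation to the literature}

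Let $\pi:X\to\PP^1$ be a geometrically rational elliptic surface over a number field $k$, with generic fiber $E$. For a finite extension $K/k$ put $r(K)=\rank E(K(t))$ and
\[
\RR_n(X,K)=\{t\in\PP^1(K): X_t \text{ is smooth and } \rank X_t(K)\ge r(K)+n\}.
\]
N\'eron's construction gives a jump of 3 on a thin set, for certain surfaces of rank 8. Building on \cite{Sal}, Loughran and Salgado \cite{LS} proved that $\RR_2(X,k)$ is not thin if $X$ has a conic bundle and $E$ is not a quadratic twist of a constant curve. The closest result to ours is that of Dias Costa and Salgado \cite{DS}. They proved that $\RR_3(X,k)$ is not thin if $\pi$ has a unique \emph{non-reduced} fiber and $X$ has a conic bundle all of whose conics are ramified at that fiber. Their argument needs three conics with a common branch point, and the conics of a bundle can all ramify at a given fiber only if it is non-reduced.

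We show that the common branch point can be dispensed with, and that a \emph{reducible} fiber is enough.

\begin{theorem}\label{thm:main}
Let $\pi:X\to\PP^1$ be a relatively minimal, geometrically rational elliptic surface over a number field $k$. Assume that some geometric fiber of $\pi$ is reducible. Then there is an extension $k'/k$, of degree bounded by an absolute constant, such that $\RR_3(X,K)$ is not thin in $\PP^1(K)$ for every finite extension $K/k'$.
\end{theorem}

By the Shioda--Tate formula, the hypothesis says exactly that the geometric generic rank is not 8. Rational elliptic surfaces have eight moduli. Those with a non-reduced fiber depend on four parameters, and those with a reducible fiber on seven. We do not know whether the conclusion holds for all surfaces of geometric rank 8.

Often no extension is needed. Proposition \ref{prop:ground} gives explicit conditions under which $\RR_3(X,k)$ itself is not thin, and Example \ref{ex:I2} is such a surface over $\QQ$ with singular fibers $\mathrm I_2+10\,\mathrm I_1$. Applying the construction after a quadratic base change, we also obtain a larger jump than in \cite{DS} over the ground field.

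\begin{theorem}\label{thm:four}
Let $g\in k[z]$ be a cubic polynomial such that $g(0)$ is a non-zero square in $k$, and let $X$ be the elliptic surface
\[
y^2=g(z)+t\,z(z-1).
\]
Then $\RR_4(X,k)$ is not thin.
\end{theorem}

In particular, Washington's family has rank at least 5 for a non-thin set of $t\in\QQ$. This was obtained in \cite[Example 5.3]{DS} under the parity conjecture.

The proofs start from an equation $xy^2=w^2-AC$ for $X$, where $A$, $C$ and $w$ have degree at most 3 in $x$ and only $w$ depends on $t$. For a new variable $s$ we complete the square, in the manner of Mestre \cite{Mes}:
\begin{equation}\label{eq:square}
w^2-AC=(As+w)^2-A\,(As^2+2ws+C).
\end{equation}
Every root of the cubic $As^2+2ws+C$ that is a non-zero square gives a point of the fiber. Requiring all three roots to be squares defines a surface $W$ with an action of $S_4$. We show that $W$ has three fibrations in curves of genus at most 1. In general it is a K3 surface of Markoff type in the sense of \cite{FLST}.

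The remaining ingredients are known. We produce rational points on $W$ by using the fibers of one fibration as multisections of another, as in \cite{BT}. Each fiber is a product of two rational bisections of a quadratic base change of $X$; Elkies \cite{Elk} uses such products to raise the rank of an elliptic K3 surface by two. Thin sets are handled as in \cite{LS}.

Section \ref{sec:pre} collects background. In Section \ref{sec:model} we construct the equation above and study $W$. Theorems \ref{thm:main} and \ref{thm:four} are proved in Sections \ref{sec:three} and \ref{sec:four}, and Section \ref{sec:ex} contains the examples.

\subsection*{Notation}
The letter $k$ denotes a number field. Fibers and their components are geometric. A \emph{bounded extension} is one whose degree is bounded by an absolute constant, and \emph{almost all} means all but finitely many. We regard polynomials of degree at most $d$ as binary forms of degree $d$ when we speak of their zeros on $\PP^1$.

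\section{Preliminaries}\label{sec:pre}

\subsection{Elliptic surfaces}

By a \emph{rational elliptic surface} we mean a relatively minimal, geometrically rational elliptic surface $\pi:X\to\PP^1$ with a zero section $O$. We refer to \cite{SS} for the following facts. The class $F$ of a fiber is $-K_X$. The irreducible curves of negative self-intersection are the sections and the components of reducible fibers. The Euler numbers of the singular fibers add up to 12, and there are at least two singular fibers. Finally,
\[
\NS(X_{\bar k})=\langle O,F\rangle\oplus\Lambda,\qquad \Lambda\cong E_8(-1).
\]

We call $X$ \emph{split} if the Galois group acts trivially on $\NS(X_{\bar k})$. Since $E_8$ has a finite automorphism group, this holds after a bounded extension. On a split surface all sections, components of reducible fibers and complete linear systems are defined over $k$.

We use two arithmetic results. By Silverman's theorem \cite[Thm.~C]{Sil}, if a relatively minimal elliptic surface over a curve $\Gamma/k$ has a singular fiber, then specialization is injective on its Mordell--Weil group at almost all points of $\Gamma(k)$. By Merel's theorem \cite{Mer}, for each $d$ there is an integer $N>0$ that kills the rational torsion of all elliptic curves over all number fields of degree at most $d$.

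\begin{lemma}\label{lem:meet}
Let $\Gamma\to U$ be a smooth projective family of curves of genus 1 over an open subset $U\subset\PP^1_k$. If two distinct sections meet, then $\Gamma_u(k)$ is infinite for almost all $u\in U(k)$.
\end{lemma}

\begin{proof}
Take one section as the origin and call the other $P$. Let $N$ be Merel's integer for $k$. Since $\Gamma[N]\to U$ is \'etale, its distinct sections are disjoint. Hence $NP\neq0$, and $NP$ vanishes at only finitely many points.
\end{proof}

\subsection{Conic bundles}

A \emph{conic bundle} on $X$ is a morphism $X\to\PP^1$ whose generic fiber is a smooth, geometrically integral curve of genus 0.

\begin{lemma}\label{lem:conic}
Let $X$ be a split rational elliptic surface and let $v\in\Lambda$ satisfy $v^2=-4$. Start from $D=2O+2F+v$, and replace $D$ by $D+(D\cdot\Theta)\Theta$ whenever $\Theta$ is a fiber component with $D\cdot\Theta<0$. This process terminates in the class of a fiber of a conic bundle, and this class satisfies $D\cdot F=2$.
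\end{lemma}

\begin{proof}
Each step is a reflection fixing $F$. So at every stage $D^2=0$, $D\cdot F=2$ and $D\notin 2\NS(X_{\bar k})+\ZZ F$. By Riemann--Roch, $h^0(D)\ge2$. Each step lowers the degree of $D$ with respect to an ample class, so the process terminates.

Let $D$ be the final class and $S$ a section. The class $D-2S$ is orthogonal to $F$ and is not a multiple of $F$. Hence $(D-2S)^2=-4(D\cdot S+1)$ is negative, that is, $D\cdot S\ge0$. Thus $D$ is nef. As $D^2=0$, the moving part of $|D|$ has square zero and is orthogonal to $D$. It is therefore composed with a fibration, whose general fiber $G$ is a positive multiple of $D$ by the Hodge index theorem. Then $-K_X\cdot G>0$, so by adjunction $G$ has genus 0 and $-K_X\cdot G=2$. Hence $G=D$.
\end{proof}

\subsection{Non-reduced fibers}

Suppose that $\pi$ has exactly one non-reduced fiber. Following \cite{DS}, a conic bundle is called \emph{RNRF} if the restriction of $\pi$ to each of its conics ramifies at that fiber. This holds if the conics meet a component of multiplicity 2 with intersection number 1.

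\begin{theorem}[{\cite[Thm.~1.1 and Prop.~3.2(i)]{DS}}]\label{thm:DS}
If a rational elliptic surface $X/k$ has a unique non-reduced fiber and an RNRF conic bundle, then $\RR_3(X,k)$ is not thin. Such a conic bundle exists if the fiber has type $\mathrm{II}^*$, $\mathrm{III}^*$, $\mathrm I_2^*$, $\mathrm I_3^*$ or $\mathrm I_4^*$.
\end{theorem}

Our own construction concerns surfaces with reduced fibers. We use this assumption through the following criterion.

\begin{lemma}\label{lem:nonred}
Let $X$ be a rational elliptic surface with generic fiber $y^2=f(x,t)$, where $f$ is a form of bidegree $(4,2)$ on $\PP^1\times\PP^1$. The fiber over $t_0$ is non-reduced in each of the following cases:
\begin{itemize}
\item[a)] $f$ vanishes identically on the line $t=t_0$;
\item[b)] $f$ has multiplicity at least 3 at a point $(x_0,t_0)$;
\item[c)] $f\in\big(t-t_0,(x-x_0)^2\big)^2$ in the local ring at a point $(x_0,t_0)$.
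\end{itemize}
\end{lemma}

\begin{proof}
Choose coordinates with $x_0=t_0=0$, write $f=\sum f_j(t)x^j$, and let $\nu$ be the order of vanishing at $t=0$. The invariants $I$ and $J$ of the quartic $f$ are forms of degrees 4 and 6 in $t$, and $X$ has the Weierstrass equation $y^2=x^3-27Ix-27J$. This equation is minimal, as otherwise $X_{\bar k}$ would be a product.

In the three cases we have $\nu(f_j)\ge1+\epsilon(2-j)$ for all $j$, with $\epsilon=0$, $1$ and $1/2$ respectively. The invariant $I$ is a combination of the monomials $f_if_j$ with $i+j=4$, and $J$ of the monomials $f_if_jf_l$ with $i+j+l=6$. Hence $\nu(I)\ge2$ and $\nu(J)\ge3$, and the fiber is non-reduced by Tate's algorithm.
\end{proof}

\subsection{Thin sets}\label{sec:thin}

A subset of $\PP^1(k)$ is \emph{thin} if, up to finitely many points, it is contained in a finite union $\bigcup\psi_j(Y_j(k))$, where each $\psi_j:Y_j\to\PP^1$ is a cover of degree at least 2 by a smooth, projective, geometrically integral curve \cite[\S3.1]{Ser}. If $K/k$ is finite, then a non-thin subset of $\PP^1(k)$ remains non-thin in $\PP^1(K)$ \cite[Prop.~3.2.1]{Ser}.

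\section{Conic bundles adapted to a reducible fiber}\label{sec:model}

Let $c\in k$ and let $A,B,C\in k[x]$ have degree at most 3. Put
\[
w(x,t)=B(x)+t\,x(x-c),\qquad M(x,s,t)=A(x)s^2+2w(x,t)s+C(x).
\]

\begin{definition}\label{def:model}
We call $(A,B,C,c)$ an \emph{admissible model} of a rational elliptic surface $X/k$ if the following conditions hold.
\begin{itemize}
\item[i)] There are non-zero $\xi,\eta\in k[s]$ of degree at most 1, and $q_1,q_2\in k[s]$, with
\[
M(x,s,0)=\xi^2x^3-q_1x^2+q_2x-\eta^2.
\]
\item[ii)] The linear forms $\xi$, $\eta$ and the quadratic form $R=q_2-cq_1$ have no common zero on $\PP^1$.
\item[iii)] For some coordinate $t$ on the base, the generic fiber $E$ is isomorphic over $k(t)$ to the curve $y^2=f(x,t)$, where $f=(w^2-AC)/x$.
\end{itemize}
\end{definition}

By i), the polynomial $w^2-AC$ vanishes at $x=0$ and has degree at most 5 in $x$. So $f$ is a form of bidegree $(4,2)$. Condition ii) is automatic if $\xi$ and $\eta$ are not proportional. By iii), the binary quartic $f$ is separable over $k(t)$; in particular $AC\ne0$.

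\begin{proposition}\label{prop:model}
Let $X$ be a rational elliptic surface all of whose fibers are reduced. Assume that some fiber has $n$ components with $2\le n\le8$. Then $X$ has an admissible model over a bounded extension of $k$.
\end{proposition}

\begin{proof}
We make bounded extensions without comment. So we may assume that $X$ is split and that the given fiber lies over $t=\infty$.

\emph{Step 1: the conic bundle.} The components of $X_\infty$ not meeting $O$ span a root lattice $A_{n-1}$ in $\Lambda$. Up to the Weyl group, $E_8$ contains one root lattice $A_j$ for each $j\le6$ and two of type $A_7$ \cite{OS}. All of them lie in the standard $D_8\subset\ZZ^8$. The vector $v=(2,0,\dots,0)$ has norm 4 and pairs evenly with $D_8$. Hence $2O+2F+v$ meets every component of $X_\infty$ with even multiplicity, and the reflections of Lemma \ref{lem:conic} preserve this property. We obtain a conic bundle $x:X\to\PP^1$ that has degree 2 on one component $\Theta$ of $X_\infty$ and contracts the others.

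\emph{Step 2: the equation.} The morphism $(x,\pi):X\to\PP^1\times\PP^1$ has degree 2 and contracts only $(-2)$-curves. Since $K_X=-F$, its Stein factorization is a double cover
\[
X':\quad y^2=f(x,t)=f_\infty(x)t^2+f_1(x)t+f_0(x)
\]
with $f$ of bidegree $(4,2)$. The fiber $y^2=f_\infty(x)$ is the image of $\Theta$, so it is integral and rational. Thus $f_\infty$ has exactly two zeros of odd multiplicity. After changing the coordinate $x$ and rescaling $t$, we have $f_\infty=x(x-c)^2$, where $c$ may be zero.

The other components of $X_\infty$ are contracted to a singular point of $X'$. This point is singular on its fiber, so it lies over $x=c$, and $f_1(c)=0$. Writing $f_1=2(x-c)B$, we get
\[
xf=w^2-\Delta,\qquad w=B+t\,x(x-c),\qquad \Delta=B^2-xf_0.
\]
The binary sextic $\Delta$ is non-zero, since $f$ is separable over $k(t)$.

We claim that $\Delta$ vanishes to order at most 3 at $x=0$ and at $x=\infty$. If $x^4$ divides $\Delta$, then $x$ divides $w$ and $f=x(w/x)^2-\Delta/x$. The form $w/x$ has degree 1 in $t$, so it vanishes at some point of the projective line $x=0$. There $f$ has multiplicity at least 3, contrary to Lemma \ref{lem:nonred}\,b). The same argument in the coordinate $1/x$ applies at infinity.

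\emph{Step 3: the factorization.} Let $\Delta=AC$ be any factorization into binary cubics, and write $A_3,B_3,C_3$ for the coefficients of $x^3$. Then $B(0)^2=A(0)C(0)$ and $B_3^2=A_3C_3$. So we can write
\[
A(0)s^2+2B(0)s+C(0)=-\eta^2,\qquad A_3s^2+2B_3s+C_3=\xi^2.
\]
It remains to choose the factorization so that $\xi\eta\ne0$ and ii) holds.

Suppose first that $\Delta$ vanishes at $0$ or at $\infty$. By the claim, we can assign all zeros at $0$ to $A$ and all zeros at $\infty$ to $C$. Then $C(0)A_3\neq0$, so $\eta(0)\ne0$ and $\deg\xi=1$. If $\Delta$ vanishes at $0$ then $\eta$ is constant, and if it vanishes at $\infty$ then $\xi(0)=0$. In both cases $\xi$ and $\eta$ are not proportional.

Suppose next that $\Delta$ vanishes at neither point. Then $\xi\eta\neq0$, and $\xi$ and $\eta$ are proportional only if $A(0)/A_3=B(0)/B_3$. Up to sign, the left side is the product of the roots of $A$. If $\Delta$ has two distinct roots, then exchanging them between $A$ and $C$ changes this product, so some factorization works.

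In the remaining case $\Delta$ has a single root, and we take $A=C$. A common zero $s_0$ of $\xi$, $\eta$ and $R$ would satisfy $s_0=-B(0)/A(0)=\pm1$ and
\[
2A+2s_0w=M(x,s_0,t)=\big(2ts_0-q_1(s_0)\big)\,x(x-c).
\]
For $t_0=q_1(s_0)/2s_0$ this gives $w(x,t_0)^2=A^2$, so $f(x,t_0)=0$ identically. This contradicts Lemma \ref{lem:nonred}\,a).
\end{proof}

\subsection{A symmetric base change}\label{sec:W}

Fix an admissible model of $X$. Let $e_1,e_2$ be the first two elementary symmetric functions of $u_1^2,u_2^2,u_3^2$. In the affine space with coordinates $(s,u_1,u_2,u_3)$, define $W$ by
\begin{equation}\label{eq:W}
\xi\,u_1u_2u_3=\eta,\qquad \xi^2(e_2-ce_1)=R,\qquad s\,\xi\,\eta\prod_{i}(u_i^2-c)\neq0.
\end{equation}
We map $W$ to the base of $\pi$ by $t=(q_1-\xi^2e_1)/2s$. Comparing coefficients shows that on $W$
\begin{equation}\label{eq:split}
M(x,s,t)=\xi^2(x-u_1^2)(x-u_2^2)(x-u_3^2).
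\end{equation}
Permutations of the $u_i$ and changes of two signs act on $W$, and they fix $s$ and $t$. We write $\sigma$ for the exchange of $u_2$ and $u_3$, and $\tau$ for the change of their signs.

Consider the fiber $u_1=\lambda$, and put $z_\pm=\xi\,(u_2\pm u_3)$. The two equations in \eqref{eq:W} determine $u_2u_3$ and $u_2^2+u_3^2$. They are equivalent to
\begin{equation}\label{eq:fiber}
z_+^2=Q_\lambda(s),\qquad z_-^2=Q_{-\lambda}(s),
\end{equation}
where the quadratic form $Q_\lambda$ is given by
\begin{equation}\label{eq:Q}
\lambda^2(\lambda^2-c)\,Q_\lambda=\lambda^2R-\eta^2+c\lambda^4\xi^2+2\lambda(\lambda^2-c)\,\xi\eta .
\end{equation}

\begin{lemma}\label{lem:genus}
The surface $W$ is geometrically integral. For almost all $\lambda$, the curve \eqref{eq:fiber} is geometrically integral, its smooth projective model $\Gamma_\lambda$ has genus at most 1, and $u_2$ is non-constant on $\Gamma_\lambda$.
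\end{lemma}

\begin{proof}
Let $\lambda$ be transcendental. We claim that $Q_\lambda$ has two distinct zeros and is not a multiple of $\xi\eta$.

If $\xi$ and $\eta$ are not proportional, write $R=R_0\xi^2+R_1\xi\eta+R_2\eta^2$. The coefficient of $\eta^2$ in \eqref{eq:Q} is $R_2\lambda^2-1\ne0$. The discriminant of \eqref{eq:Q} as a form in $\xi,\eta$ is $\lambda^2$ times
\[
(2\lambda^2+R_1\lambda-2c)^2-4(R_2\lambda^2-1)(c\lambda^2+R_0).
\]
If it vanishes, the coefficients of $\lambda^4$, $\lambda^3$ and $1$ give $cR_2=1$, $R_1=0$ and $R_0=-c^2$. Then $c\ne0$ and $M(c,s,t)=c^3\xi^2+cR-\eta^2=0$. Thus $A$, $w$ and $C$ vanish at $x=c$, and $(x-c)^2$ divides $f$. This contradicts the separability of $f$.

If $\xi$ and $\eta$ are proportional, then $(\lambda^2-c)Q_\lambda=R+\varphi(\lambda)\xi^2$, where $\varphi$ has a pole at $0$ and so is non-constant. By ii), the pencil spanned by $R$ and $\xi^2$ has no base point, so its generic member has distinct zeros. This proves the claim.

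As $Q_\lambda-Q_{-\lambda}=4\xi\eta/\lambda$, the forms $Q_{\lambda}$ and $Q_{-\lambda}$ are not proportional. Hence, for generic $\lambda$ and for almost all special values, \eqref{eq:fiber} is a geometrically integral $(\ZZ/2)^2$-cover of the $s$-line with 3 or 4 branch points. Its genus is 0 or 1 accordingly. The non-zero function $u_2$ changes sign under $\tau$, so it is non-constant, and so is $u_3$. In particular $W$ is non-empty. It is open in a finite flat cover of an open subset of the $(\lambda,s)$-plane, whose generic fiber over $\bar k(\lambda,s)$ is the spectrum of a field. So it is geometrically integral.
\end{proof}

By \eqref{eq:split}, the map $t:\Gamma_\lambda\to\PP^1$ factors through the $s$-line:
\begin{equation}\label{eq:t}
t=-\frac{A(\lambda^2)s^2+2B(\lambda^2)s+C(\lambda^2)}{2\lambda^2(\lambda^2-c)\,s}.
\end{equation}
Since $AC\neq0$, this function of $s$ has degree 2 for almost all $\lambda$. We now show that all finite branch points of $\Gamma_\lambda\to\PP^1$ move with $\lambda$.

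\begin{lemma}\label{lem:move}
Assume that all fibers of $\pi$ are reduced, and let $t_0\in\bar k$. For almost all $\lambda$, the map $t:\Gamma_\lambda\to\PP^1$ is unramified over $t_0$.
\end{lemma}

\begin{proof}
The preimages of $t_0$ under \eqref{eq:t} are the roots of $M(\lambda^2,s,t_0)$, whose discriminant is $4\lambda^2f(\lambda^2,t_0)$. By Lemma \ref{lem:nonred}\,a) they are distinct for almost all $\lambda$.

Suppose that for infinitely many $\lambda$ one of these roots, say $s_\lambda$, is a zero of $Q_\lambda Q_{-\lambda}$. By ii), there is no $s_0$ for which $M(x,s_0,t_0)$ vanishes identically in $x$. So $s_\lambda$ takes each value only finitely often, and we may assume that $s\xi\eta$ does not vanish at $s_\lambda$. Over $s_\lambda$ we have $u_2^2=u_3^2$, hence
\begin{equation}\label{eq:double}
M(x,s_\lambda,t_0)=\xi(s_\lambda)^2(x-\lambda^2)(x-u_2^2)^2.
\end{equation}
The discriminant of $M(x,s,t_0)$ with respect to $x$ thus has infinitely many zeros, and so vanishes. By Gauss's lemma $M(x,s,t_0)=L_1^2L_2$, where $L_1,L_2\in\bar k[x,s]$ have degree 1 in $x$.

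If $L_1$ involves $s$, then $L_2$ does not, because $M$ is quadratic in $s$. By \eqref{eq:double}, $\lambda^2$ is then the root of $L_2$, which is impossible for infinitely many $\lambda$. So we may take $L_1=x-x_0$, and $x_0\ne0$ since $\eta\ne0$. Then $(x-x_0)^2$ divides $A$, $C$ and $w(x,t_0)$. Therefore $xf=w^2-AC$ lies in $\big(t-t_0,(x-x_0)^2\big)^2$, contrary to Lemma \ref{lem:nonred}\,c).
\end{proof}

\section{Rank jump three times}\label{sec:three}

We keep the notation of Section \ref{sec:W}. By \eqref{eq:square} and \eqref{eq:split}, the curve $y^2=f(x,t)$ has the following points over $k(W)$:
\[
P_i^\pm=\Big(u_i^2,\ \pm\frac{A(u_i^2)s+w(u_i^2,t)}{u_i}\Big),\qquad i=1,2,3.
\]
Put $P_i=P_i^+-P_i^-\in E(k(W))$. Permuting the $u_i$ permutes the $P_i$, and changing the signs of two of the $u_i$ changes the signs of the corresponding $P_i$.

\begin{lemma}\label{lem:indep}
For almost all $\lambda\in k$ such that $\Gamma_\lambda(k)$ is infinite, the group $E(k(\Gamma_\lambda))$ has rank at least $r(k)+3$.
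\end{lemma}

\begin{proof}
By \eqref{eq:t}, the functions $u_1$ and $t$ are algebraically independent. So $P_1^+$ is not algebraic over $k(t)$. The map $(x,y)\mapsto(x,y)-(x,-y)$ from $E$ to itself is finite, hence $P_1$ has infinite order. By symmetry so has $P_2$. Changing the signs of $u_1$ and $u_3$ exchanges $P_2+P_3$ and $P_2-P_3$. Their sum is $2P_2$, so both have infinite order.

Let $N$ be Merel's integer for $k$. If $\Gamma_\lambda(k)$ is infinite and one of $P_1$, $P_2+P_3$, $P_2-P_3$ is torsion on $\Gamma_\lambda$, then $N$ times this point vanishes on $\Gamma_\lambda$. These three multiples vanish only on a proper closed subset of $W$. So this happens for only finitely many $\lambda$, which we discard.

Now suppose that, on $\Gamma_\lambda$,
\[
P+n_1P_1+n_2(P_2+P_3)+n_3(P_2-P_3)=0,\qquad P\in E(k(t)).
\]
The group $\langle\sigma,\tau\rangle$ fixes $P$ and $P_1$. It acts on $P_2+P_3$ and $P_2-P_3$ by two distinct non-trivial characters. Hence $n_2=n_3=0$. The point $P_1$ is defined over $k(s)$, and the non-trivial automorphism of $k(s)/k(t)$ changes the sign of $A(\lambda^2)s+w(\lambda^2,t)$. It therefore sends $P_1$ to $-P_1$, and $n_1=0$.
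\end{proof}

\begin{proposition}\label{prop:criterion}
Let $X/k$ be a rational elliptic surface with only reduced fibers and with an admissible model over $k$. If $\Gamma_\lambda(k)$ is infinite for infinitely many $\lambda\in k$, then $\RR_3(X,k)$ is not thin.
\end{proposition}

\begin{proof}
Let $\psi_j:Y_j\to\PP^1$ be finitely many covers as in Section \ref{sec:thin}. Let $\Sigma\subset\bar k$ consist of their finite branch points and of the finite points below singular fibers of $\pi$. By Lemmas \ref{lem:genus}, \ref{lem:move} and \ref{lem:indep}, we can choose $\Gamma=\Gamma_\lambda$ of genus at most 1 such that:
\begin{itemize}
\item[a)] $\Gamma(k)$ is infinite;
\item[b)] $\Gamma\to\PP^1$ is unramified over $\Sigma$;
\item[c)] $\rank E(k(\Gamma))\ge r(k)+3$.
\end{itemize}
The fibration $\pi$ has a singular fiber over a finite point, and by b) this fiber stays singular after base change to $\Gamma$. By c) and Silverman's theorem, $t(p)\in\RR_3(X,k)$ for almost all $p\in\Gamma(k)$.

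Let $L$ be the Galois closure of $\bar k(\Gamma)/\bar k(t)$. By b), the field $L\cap\bar k(Y_j)$ is unramified over the affine line, so it equals $\bar k(t)$. Hence the normalization $Z_j$ of $\Gamma\times_{\PP^1}Y_j$ is geometrically integral, of degree at least 2 over $\Gamma$. It is ramified over $\Gamma$, by b) and because $\psi_j$ has a finite branch point.

If $\Gamma$ has genus 1, then $Z_j$ has genus at least 2, and $Z_j(k)$ is finite by Faltings' theorem. If $\Gamma$ has genus 0, then $\Gamma\cong\PP^1$ and Hilbert's irreducibility theorem applies. In both cases infinitely many $p\in\Gamma(k)$ lift to none of the $Z_j(k)$. So infinitely many points of $\RR_3(X,k)$ lie outside $\bigcup\psi_j(Y_j(k))$.
\end{proof}

The symmetry of $W$ supplies the required rational points.

\begin{lemma}\label{lem:points}
There is an extension $k'/k$ of degree at most 4 such that $\Gamma_\lambda(k')$ is infinite for infinitely many $\lambda\in k'$.
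\end{lemma}

\begin{proof}
Let $N$ be Merel's integer for degree $4[k:\QQ]$. Choose a dense open subset $U\subset W$ on which $z_+z_-\neq0$, and such that for $p\in U$ the curve $\Gamma_{u_1(p)}$ satisfies the conclusion of Lemma \ref{lem:genus} and has the generic genus. Suppose that this genus is 1. The quotient of $\Gamma_\lambda$ by $\sigma$ is the conic $z_+^2=Q_\lambda$, so the map $p\mapsto[p]-[\sigma p]$ from $\Gamma_\lambda$ to its Jacobian is non-constant. We may therefore shrink $U$ so that $N([p]-[\sigma p])\ne0$ on $U$. For either genus, it follows that $\Gamma_{u_1(p)}(k')$ is infinite whenever $[k':k]\le4$ and $p\in U(k')$.

Let $\iota$ be the automorphism of $W$ exchanging $u_1$ and $u_2$. Choose a point $p\in U\cap\iota(U)$ whose coordinates $u_1$ and $s$ lie in $k$. By \eqref{eq:fiber}, it is defined over a field $k'$ of degree at most 4 over $k$. The fiber of $u_1$ through $\iota(p)$ has infinitely many $k'$-points. Its image under $\iota$ is an irreducible curve through $p$, so almost all of its points lie in $U$. On this image $u_1$ is non-constant, by Lemma \ref{lem:genus}. Hence $u_1$ takes infinitely many values on $U(k')$.
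\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
After a bounded extension $X$ is split, so $r(K)$ does not depend on $K$. By Section \ref{sec:thin}, it suffices to find one further bounded extension over which $\RR_3$ is not thin.

\emph{Case 1: all fibers are reduced and none has type $\mathrm I_9$.} A reducible fiber then has at most 8 components. Apply Proposition \ref{prop:model}, Lemma \ref{lem:points} and Proposition \ref{prop:criterion}.

\emph{Case 2: exactly one fiber is non-reduced.} By Theorem \ref{thm:DS}, we need only find an RNRF conic bundle when this fiber has type $\mathrm I_0^*$, $\mathrm I_1^*$ or $\mathrm{IV}^*$. Its root lattice is then $D_4$, $D_5$ or $E_6$, with orthogonal complement $D_4$, $A_3$ or $A_2$ in $\Lambda$. Let $\alpha$ be a root in the complement, and let $\Theta_0$ be the component of the fiber that meets $O$. Then $v=\alpha+\Theta_0-F$ lies in $\Lambda$ and $v^2=-4$. The class $2O+2F+v$ has degree 1 on the double component adjacent to $\Theta_0$, and degree 0 on the other components of this fiber. The reflections of Lemma \ref{lem:conic} therefore involve only other fibers, and they produce an RNRF conic bundle.

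\emph{Case 3: at least two fibers are non-reduced.} By \cite[Prop.~3.1]{LS}, after a bounded extension $X$ has an equation $ty^2=h(x)$, where $h$ is a separable cubic with roots in $k$, and the generic rank is 0. We use the method of Rubin and Silverberg \cite{RS}.

Let $S_3\subset\mathrm{PGL}_2(k)$ be the group permuting the roots of $h$. If $\mu_i\in S_3$ has a finite pole $p_i$, then $h(p_i)\ne0$ and
\[
h(\mu_i(x))=\kappa_i\,h(x)/(x-p_i)^3
\]
for a constant $\kappa_i$, which we may assume to be a square. Suppose that the orbit of $\infty$ under $S_3$ has at least 3 points. Choose $\mu_1,\mu_2$ with distinct finite poles, and put
\[
L=k\big(x,\sqrt{x-p_1},\sqrt{x-p_2},z\big),\qquad t=h(x)z^2.
\]
Then $E(L)$ has points with abscissae $x$, $\mu_1(x)$ and $\mu_2(x)$. They have infinite order, as the abscissae are non-constant. They are independent, as the Galois group of $L/k(x,z)$ acts on them by distinct characters. If the orbit has fewer than 3 points, then an element of order 3 fixes $\infty$, so $E$ has $j$-invariant 0. The orbit then has 2 points, because a finite group of affine maps is cyclic. In this case we omit $\mu_2$ and adjoin a cube root of unity. Complex multiplication turns the two points into four independent ones.

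In both cases $L$ is purely transcendental over $k$. By N\'eron's specialization theorem \cite[\S11.1]{SerMW}, the rank is at least 3 outside a thin subset of the corresponding rational surface. The generic fiber of $t$ on this surface is geometrically integral, since $h(x)$ is not a square in $\bar kL$. So thin subsets of $\PP^1(k)$ have thin preimages, and Hilbert's theorem concludes.

\emph{Case 4: there is a fiber of type $\mathrm I_9$.} Then $E(k(t))\cong\ZZ/3$ by \cite{OS}. Isogenies preserve the Euler number of an elliptic surface, so the quotient of $E$ by this group is the generic fiber of another rational elliptic surface. A 3-isogeny transforms $\mathrm I_9$ into $\mathrm I_3$ or $\mathrm I_{27}$, and only the first is possible. The new surface thus has a fiber of type $\mathrm I_3$, hence none of type $\mathrm I_9$, and falls under a previous case. Isogenies preserve the generic rank and the ranks of the fibers.
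\end{proof}

\subsection{Over the ground field}

Suppose that $c=1$ and that $\xi$ and $\eta$ are not proportional. Write $M(1,s,t)=\xi^2m(\eta/\xi)$, where $m$ is a polynomial of degree at most 2. Then $u_1u_2u_3=\eta/\xi$ is a coordinate on the $s$-line, and $W$ is birational to the surface
\[
(1-u_1^2)(1-u_2^2)(1-u_3^2)=m(u_1u_2u_3).
\]
With $\omega=u_2u_3$, the curve $\Gamma_\lambda$ is given by
\begin{equation}\label{eq:omega}
(u_2\pm u_3)^2=(1\pm\omega)^2-\frac{m(\lambda\omega)}{1-\lambda^2}.
\end{equation}
We view \eqref{eq:omega} as an intersection of two quadrics in $\PP^3$, with affine coordinates $u_2,u_3,\omega$. It is smooth of genus 1 when the two right sides have four distinct zeros on $\PP^1$.

\begin{proposition}\label{prop:ground}
Let $X/k$ have only reduced fibers and an admissible model over $k$ as above. Suppose that $m(\omega)=\kappa(\omega-\alpha)(\omega-\beta)$, with $\kappa,\alpha,\beta\in k$ and $\kappa\alpha(1-\alpha^2)\ne0$. Put $\rho=\beta/\alpha$ and $\theta=\kappa\alpha^2/(1-\alpha^2)$. If
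\[
(1-\rho)(1-\theta)(1-\theta\rho)\big(8(1+\rho)+\theta(1-\rho)^2\big)\neq0,
\]
then $\RR_3(X,k)$ is not thin.
\end{proposition}

\begin{proof}
The family \eqref{eq:omega} has the sections $(u_2,u_3)=(1,\alpha/\lambda)$ and $(\alpha/\lambda,1)$, which meet at $\lambda=\alpha$. There the right sides are $(1\pm\omega)^2-\theta(\omega-1)(\omega-\rho)$. Their discriminants are $\theta\big(8(1+\rho)+\theta(1-\rho)^2\big)$ and $\theta^2(1-\rho)^2$, which are non-zero. Their difference is $4\omega$, so a common zero would lie at $0$ or $\infty$ and force $\theta\rho=1$ or $\theta=1$. Hence the fiber at $\lambda=\alpha$ is smooth. Apply Lemma \ref{lem:meet} and Proposition \ref{prop:criterion}.
\end{proof}

\section{Rank jump four times}\label{sec:four}

We first treat the case in which $m$ is constant.

\begin{lemma}\label{lem:const}
Let $m=\gamma$ be a constant in $k\setminus\{0,64\}$. Then the curve \eqref{eq:omega} has infinitely many $k$-points for infinitely many $\lambda\in k$.
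\end{lemma}

\begin{proof}
The curve is a model of $(1-u_2^2)(1-u_3^2)=d$, where $d=\gamma/(1-\lambda^2)$. It is smooth of genus 1 for $d\neq0,1$. Put $d=-16(n-1)^2/n$. The resulting family over the $n$-line has the sections
\[
(u_2,u_3)=(2n-1,\,2/n-1)\quad\text{and}\quad(2/n-1,\,2n-1).
\]
They meet at $n=-1$, where $d=64$. By Lemma \ref{lem:meet}, the curve has infinitely many $k$-points for almost all $n\in k$.

The equation $\gamma/(1-\lambda^2)=-16(n-1)^2/n$ holds if
\[
\lambda=\frac{v}{4(n-1)},\qquad v^2=16(n-1)^2+\gamma n.
\]
This conic is smooth because $\gamma\ne0,64$, and it contains the point $(n,v)=(0,4)$. Its rational points give infinitely many values of $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:four}]
The invariant $c_4$ and the discriminant of the given equation have degrees 2 and 4 in $t$. So $X$ is a rational elliptic surface with a fiber of type $\mathrm I_2^*$ at infinity. Its other fibers have total Euler number 4, and so are reduced. Substitute $z=1/(1-x)$, multiply by the square $(1-x)^4/g(0)$, and rescale $t$. The equation becomes
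\[
y^2=(x-1)\big(h(x)+t\,x(x-1)\big),
\]
where $h$ is a monic cubic with $h(1)\ne0$.

Fix finitely many covers $\psi_j:Y_j\to\PP^1$ as in Section \ref{sec:thin}. For $\mu\in k\setminus\{0,\pm1\}$ put
\[
t_\mu=-\frac{h(\mu^2)}{\mu^2(\mu^2-1)},\qquad \gamma=\frac{h(1)}{1-\mu^2}.
\]
Both are non-constant functions of $\mu$. Choose $\mu$ such that $\gamma\ne64$, the fiber over $t_\mu$ is smooth, and no $\psi_j$ is branched at $t_\mu$. We have $h+t_\mu x(x-1)=(x-\mu^2)q$ for a monic quadratic $q$ with $q(1)=\gamma$.

Let $X_\mu$ be the relatively minimal base change of $X$ by $t=t_\mu+T^2$:
\[
y^2=T^2x(x-1)^2+(x-1)(x-\mu^2)q(x).
\]
It has a fiber of type $\mathrm I_4$ at infinity and two copies of each other singular fiber of $X$. So its Euler number is 12, and it is a rational elliptic surface with only reduced fibers. The section $(x,y)=(\mu^2,\mu(\mu^2-1)T)$ is sent to its negative by $T\mapsto-T$. It is not torsion, because its field of definition ramifies at the place $t_\mu$ of good reduction. Hence $X_\mu$ has generic rank at least $r(k)+1$.

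The data
\[
A=xq,\qquad B=0,\qquad C=-(x-1)(x-\mu^2),\qquad c=1
\]
form an admissible model of $X_\mu$, with $\xi=s$, $\eta=\mu$ and $m=\gamma$. By Lemma \ref{lem:const} and Proposition \ref{prop:criterion}, the set $\RR_3(X_\mu,k)$ is not thin in the $T$-line. It maps into $\RR_4(X,k)$.

Since $\psi_j$ is not branched at $t_\mu$, the field $\bar k(Y_j)$ does not contain $\bar k(T)$. So the pull-back of $Y_j$ to the $T$-line is geometrically integral, and the preimage of $\bigcup\psi_j(Y_j(k))$ is thin. Therefore infinitely many points of $\RR_4(X,k)$ lie outside $\bigcup\psi_j(Y_j(k))$.
\end{proof}

\section{Examples}\label{sec:ex}

\begin{example}\label{ex:I2}
Let $X/\QQ$ be the rational elliptic surface
\[
y^2=x(tx-t-3)^2-(x^2+x-1)(x^2-x+8),
\]
with zero section $(x,y)=(1,1)$. The invariant $I$ of this quartic is
\[
t^4+6t^3+60t^2+72t-60,
\]
which is Eisenstein at 3. It has no multiple zero, so all fibers are reduced and Theorem \ref{thm:DS} does not apply over any field. In fact the discriminant is separable of degree 10, and the singular fibers are $\mathrm I_2+10\,\mathrm I_1$.

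An admissible model is $A=x^2+x-1$, $B=-3x$, $C=x(x^2-x+8)$, $c=1$. Here $\xi=1$, $\eta=s$ and $m(\omega)=(\omega-2)(\omega-4)$. With $\alpha=2$ we get $\rho=2$ and $\theta=-4/3$. By Proposition \ref{prop:ground}, the set $\RR_3(X,\QQ)$ is not thin.
\end{example}

\begin{example}
Washington's family \cite{Was} is
\[
y^2=z^3+tz^2-(t+3)z+1=(z^3-3z+1)+t\,z(z-1).
\]
It has rank 1 over $\QQ(t)$. By Theorem \ref{thm:four}, the set of $t\in\QQ$ for which the fiber has rank at least 5 is not thin. The unconditional bound in \cite[Example 5.3]{DS} is 4.
\end{example}

\end{document}
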